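# Generalized bottom-tau unification with realistic quark mixing: leptonic CP violation and the neutrino mass scale from lepton quarticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add two vector-like quarks to the $A_4$ lepton quarticity model of Dirac neutrinos and dark matter, and solve its tree-level flavor sector analytically for arbitrary complex couplings. Dark matter stability and the generalized bottom-tau relation are retained. In addition, (i) the full CKM matrix is reproduced; (ii) quark data fix the charged lepton rotation, formerly a fit parameter, at $17.15^\circ$ or $17.72^\circ$; (iii) a closed-form sum rule ties the lightest neutrino mass $m_1$ to the oscillation parameters; (iv) throughout the present $3\sigma$ ranges the mass ordering is normal, $|\sin\delta|>1/3$ and $m_1<10$ meV; and (v) for best-fit mixing angles, $256^\circ\lesssim\delta\lesssim315^\circ$ up to $\delta\to-\delta$, with $m_1\lesssim3$ meV.

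## I. Introduction

A theory of flavor is most convincing when it turns a measurement on quarks into a prediction for leptons. One example is the "golden" relation [1]

$$\frac{m_b}{\sqrt{m_dm_s}}=\frac{m_\tau}{\sqrt{m_em_\mu}},\tag{1}$$

which follows from an $A_4$ family symmetry. Here we show that the same symmetry can also connect the two mixing matrices.

Neutrinos and dark matter may be connected too. An unbroken $Z_4$ lepton number, called lepton quarticity, forbids Majorana masses and stabilizes a scalar [2]. Centelles Chuliá, Srivastava and Valle combined this idea with Eq. (1) and a Dirac seesaw [3]. Their numerical scan, updated in Ref. [4], found normal ordering, sizable CP violation and $\theta_{23}>45^\circ$. It assumed real couplings and fitted the charged lepton rotation between $15^\circ$ and $20^\circ$. Quark mixing was left open, with the suggestion that a vector-like quark could supply it.

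Other models combine Eq. (1) with a realistic CKM matrix [5–8]; see Ref. [9] for a review and Ref. [10] for modular variants. Closest to ours is that of King, Morisi, Peinado and Valle [5], whose quark textures we shall recover. Their up-type texture goes back to Ref. [11] and also appears in the orbifold theory of Refs. [7, 8]. In Refs. [5, 7, 8] neutrinos are Majorana particles, and the fits lie at a small down-quark rotation. The orbifold theory predicts the leptonic phase if its couplings and doublet vacuum expectation values (vevs) are real. Its best fit then has a CKM phase of $60^\circ$, against the measured $65.3^\circ\pm1.3^\circ$ [12]. With complex vevs the prediction is lost [8].

We need no reality assumption. A residual $Z_3$ gives up quarks and neutrinos the same texture, which we solve in closed form. Besides the small-angle quark solutions there are two with a down-quark rotation close to $80^\circ$. These give a charged lepton rotation of the size that neutrino oscillations require.

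Section II presents the model, Sect. III derives its predictions, and Sect. IV discusses their status. All numbers come from substitution in the displayed formulas; no scan or statistical fit is used.

## II. The model setup

The fields are listed in Table I. Relative to Ref. [3], the only new ones are two vector-like quarks $T_{1,2}$ of charge $2/3$.

| Fields | $SU(2)_L$ | $A_4$ | $Z_4$ | $Z_2$ |
|---|---|---|---|---|
| $L,\ Q$ | 2 | 3 | $z$ | $+$ |
| $l_R,\ d_R$ | 1 | 3 | $z$ | $-$ |
| $u_R,\ N_L,\ N_R$ | 1 | 3 | $z$ | $+$ |
| $\nu_{kR}$ | 1 | $1,1',1''$ | $z$ | $+$ |
| $T_{aL},\ T_{aR}$ | 1 | $1',1''$ | $z$ | $+$ |
| $\Phi^u_k$ | 2 | $1,1',1''$ | 1 | $+$ |
| $\Phi^d$ | 2 | 3 | 1 | $-$ |
| $\chi$ | 1 | 3 | 1 | $+$ |
| $\eta,\ \zeta$ | 1 | 1 | $z^2,\ z$ | $+$ |

*Table I. Field content, with $z=i$. The last four rows are scalars, and $\chi$ is real.*

The renormalizable terms that generate fermion masses are

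$$\begin{aligned}\mathcal L={}&\sum_{k=1}^3\left[y^u_k(\bar Qu_R)\Phi^u_k+y_k(\bar LN_R)\Phi^u_k+y'_k(\bar N_L\chi)\nu_{kR}\right]+M\bar N_LN_R\\&+\sum_{s=1}^2\left[c_s(\bar N_L\chi N_R)_s+y^d_s(\bar Q\Phi^dd_R)_s+y^l_s(\bar L\Phi^dl_R)_s\right]\\&+\sum_{a=1}^2\bar T_{aL}\left[f_a(\chi u_R)+M_aT_{aR}\right]+\text{h.c.}\end{aligned}\tag{2}$$

Each pair of triplets is contracted to the singlet that makes its term invariant, and $s$ labels the two invariants of three triplets. All couplings are complex.

As in Ref. [3], we take $\langle\eta\rangle=\langle\zeta\rangle=0$ and $\langle\chi\rangle=u(1,1,1)$, which preserves a $Z_3\subset A_4$. We take $u$ far above the weak scale. The doublet vevs are arbitrary nonzero complex numbers.

Majorana masses carry charge $z^2$ and are forbidden. The square of the $Z_4$ generator times fermion parity changes the sign of $\zeta$ alone, so $\zeta$ is stable [2]. The new quarks affect neither argument.

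Let $\omega=e^{2\pi i/3}$ and $(U_{\rm m})_{jk}=\omega^{(j-1)(k-1)}/\sqrt3$. The mass matrix of the $N$, including the $c_s$ terms, is circulant, so it equals $U_{\rm m}\,{\rm diag}(M^N_k)\,U_{\rm m}^\dagger$. The seesaw formula gives

$$M_\nu={\rm diag}(a^\nu_j)\;U_{\rm m}\;{\rm diag}\!\left(-\sqrt3\,u\,y'_k/M^N_k\right).\tag{3}$$

The $a^\nu_j=\sum_k\omega^{(j-1)(k-1)}y_k\langle\Phi^u_k\rangle$ are three arbitrary complex numbers.

In the up sector, each $T_{aL}$ pairs with a combination of $T_{aR}$ and one $Z_3$ eigenstate of $u_R$. That eigenstate contains the orthogonal, light combination with amplitude

$$k_a=|M_a|\big/\sqrt{|M_a|^2+3|f_au|^2}.$$

Up to right-handed phases and corrections quadratic in the weak scale over the heavy masses,

$$M_u={\rm diag}(a^u_j)\;U_{\rm m}\;{\rm diag}(1,k_1,k_2).\tag{4}$$

In both sectors, therefore, $H=MM^\dagger=DCD^\dagger$, where $D$ is diagonal and $C$ is a positive semidefinite circulant. Every such $H$ is attainable. In Eq. (4), this uses the fact that the largest eigenvalue of $C$ can be scaled to one and moved to the first position by redefining $D$.

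This texture has a simple characterization. *A positive semidefinite $H$ with nonzero diagonal has the form $DCD^\dagger$ if and only if*

$$\frac{|H_{12}|^2}{H_{11}H_{22}}=\frac{|H_{23}|^2}{H_{22}H_{33}}=\frac{|H_{31}|^2}{H_{33}H_{11}}.\tag{5}$$

Necessity is immediate. For sufficiency, scale the diagonal to one, and rephase so that $H_{12}$, $H_{23}$ and $H_{31}$ each carry a third of the phase of their product. The result is circulant.

Equation (5) says that $H_{kk}({\rm adj}\,H)_{kk}$ does not depend on $k$. Writing $H=W{\rm diag}(m_i^2)W^\dagger$ and $p_{ki}=|W_{ki}|^2$, it becomes

$$\Big(\sum_ip_{ki}m_i^2\Big)\left(p_{k1}m_2^2m_3^2+p_{k2}m_1^2m_3^2+p_{k3}m_1^2m_2^2\right)\ \text{ is independent of }k.\tag{6}$$

Down quarks and charged leptons keep the matrices of Ref. [3]. With $v_j=\langle\Phi^d_j\rangle$,

$$M_f=\begin{pmatrix}0&a_fv_3&b_fv_2\\b_fv_3&0&a_fv_1\\a_fv_2&b_fv_1&0\end{pmatrix},\qquad f=d,l.\tag{7}$$

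## III. Flavor predictions: analytic results

### A. Charged lepton and down-type quark masses

We first recall the diagonalization of Eq. (7) [1, 3, 5], checking that the hierarchical limit used there is forced by the masses.

Relabel cyclically so that $|v_1|$ is largest, and suppose $|b_f|\ge|a_f|$. Use units $|b_fv_1|=1$, and set $w_1=|a_f/b_f|$, $w_{2,3}=|v_{2,3}/v_1|$ and $\epsilon=m_2/m_3<0.06$. Each $w_j$ is the modulus of a $2\times2$ minor of $M_f$, so

$$w_j\le m_2m_3=\epsilon m_3^2\le\epsilon(1+w_1^2)(1+w_2^2+w_3^2).$$

Starting from $w_j\le1$ and iterating three times gives $w_j\le1.03\,\epsilon$.

The heavy left-handed state is then the third basis vector, up to an angle of about $w_1w_3$. After it is removed, the $(1,1)$ entry of $M_fM_f^\dagger$ is $w_2^2$. The determinant gives $m_1m_2=w_2w_3$, and $m_3=1$. These statements hold to relative order $\epsilon^3$ and imply Eq. (1). They also fix the remaining 1–2 rotation $\theta_f$ in terms of $\alpha=|v_3/v_2|$:

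$$\frac{m_\mu}{m_e}\sin^2\theta_l+\frac{m_e}{m_\mu}\cos^2\theta_l=\frac1\alpha=\frac{m_s}{m_d}\sin^2\theta_d+\frac{m_d}{m_s}\cos^2\theta_d.\tag{8}$$

If $|a_f|>|b_f|$, exchange the labels 2 and 3 in that sector. This preserves Eq. (5) and sends $\alpha\to1/\alpha$. The only other possibility is therefore that the two outer expressions in Eq. (8) are reciprocal rather than equal.

We use the $M_Z$ values of Ref. [12], namely $m_\mu/m_e=210.66$ and $m_\mu m_d/(m_em_s)=10.58\pm0.11$. In either case, at $3\sigma$,

$$\sin^2\theta_l\le\frac{m_em_s}{m_\mu m_d}<0.0976,\qquad\cos2\theta_l>0.804.\tag{9}$$

### B. The charged lepton rotation from the CKM matrix

In this subsection $s_{ij}$, $c_{ij}$ and $\delta_q$ are the standard CKM parameters. The third $A_4$ basis state is $b_L$. The first is a unit vector $\mathbf e$ in the $(d,s)$ plane, whose $s$ component has modulus $\sin\theta_d$. The second is orthogonal to both.

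Set $\hat u=(c_{12},s_{12})$ and $\hat u_\perp=(-s_{12},c_{12})$. Restricted to this plane, the up and top rows of the CKM matrix are $c_{13}\hat u$ and $-s\,\hat t$, where

$$s^2=1-|V_{tb}|^2,\qquad\hat t=\sigma e^{i\delta_q}\hat u+\sqrt{1-\sigma^2}\,\hat u_\perp,\qquad\sigma=s_{13}c_{23}/s.$$

Define $p=1-|\langle\hat u|\mathbf e\rangle|^2$, $q=|\langle\hat t|\mathbf e\rangle|^2$ and $g=m_c^2/(s\,m_t)^2$. Equation (6) reads

$$(1-p)(q+gp)=p\,[1-q+g(1-p)]=\sigma^2.\tag{10}$$

The largest omitted terms have relative size $m_u^2/(\sigma m_c)^2\simeq5\times10^{-4}$.

The first equality gives $q=p$, and the second gives $(1+g)\,p(1-p)=\sigma^2$. Call the smaller root $\sin^2\beta$, and write $\mathbf e=\cos\beta\,\hat u-e^{i\psi}\sin\beta\,\hat u_\perp$. Then $q=p$ requires $\psi+\delta_q=\pm A$, where

$$\sin2\beta=\frac{2\sigma}{\sqrt{1+g}},\qquad\cos A=\frac{\sigma\cot2\beta}{\sqrt{1-\sigma^2}}.$$

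The larger root exchanges the first two basis states. There are thus four solutions:

$$\sin\theta_d\ \text{ or }\ \cos\theta_d=\left|s_{12}\cos\beta-c_{12}\sin\beta\,e^{i(\delta_q\mp A)}\right|.\tag{11}$$

Equation (5) is sufficient and the phases of $D$ are free. Each solution therefore reproduces the three up-type masses and all four CKM parameters.

Take $s_{12}=0.2251$, $s_{23}=0.04193$, $s_{13}=0.00370$, $\delta_q=65.26^\circ$ and $m_c/m_t=3.68\times10^{-3}$ [12]. Then $\sigma=0.0878$, $g=0.00765$, $\beta=5.04^\circ$ and $A=60.26^\circ$, which give Table II.

| $\theta_d$ | $\alpha$ | $\theta_l$ from Eq. (8) | $\theta_l$, reciprocal case |
|---|---|---|---|
| $8.0^\circ$ | 2.30 | $2.6^\circ$ | $6.0^\circ$ |
| $16.4^\circ$ | 0.611 | $5.1^\circ$ | $3.1^\circ$ |
| $73.6^\circ$ | 0.0546 | $17.15^\circ$ | $0.9^\circ$ |
| $82.0^\circ$ | 0.0512 | $17.72^\circ$ | $0.9^\circ$ |

*Table II. All solutions of the quark sector. The uncertainties on $\theta_l$ are about $0.1^\circ$ or less.*

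We prove in Sect. III D that oscillation data require $\theta_l>7^\circ$. Only two entries survive:

$$\boxed{\theta_l=17.15^\circ\pm0.10^\circ\quad\text{or}\quad\theta_l=17.72^\circ\pm0.10^\circ}\tag{12}$$

The error is dominated by $m_s/m_d$. On these solutions, the third-family rotations neglected in Sect. III A are below $10^{-4}$ for leptons and $10^{-5}$ for quarks. The up sector has $|a^u_j|\simeq\sqrt3\,m_t\,(0.042,\,0.0037,\,1)$ and $\{k_1,k_2\}\simeq\{0.05,\,7\times10^{-4}\}$.

Without the $T_a$, the angle $\theta_d$ would be the Cabibbo angle, giving $\theta_l\simeq4^\circ$. The original field content therefore cannot fit even $V_{us}$ together with neutrino data.

### C. The lepton mixing matrix and neutrino mass ordering

From now on $s_{ij}$, $c_{ij}$ and $\delta$ are the standard parameters of the lepton mixing matrix $U$, and $\rho=\Delta m^2_{21}/|\Delta m^2_{31}|$. We allow any $\delta$ and

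$$\begin{gathered}0.286\le s_{12}^2\le0.322,\qquad0.0204\le s_{13}^2\le0.0241,\\0.44\le s_{23}^2\le0.59,\qquad0.028\le\rho\le0.033.\end{gathered}\tag{13}$$

This box contains the $3\sigma$ ranges of the global fits [13, 14] for both orderings.

The third row of the neutrino matrix $W$ is the $\tau$ row of $U$. With $t_i=|U_{\tau i}|^2$ and $x=s_{13}\cot\theta_{23}\in[0.119,0.1752]$,

$$t_1=s_{23}^2|s_{12}-c_{12}xe^{i\delta}|^2,\qquad t_2=s_{23}^2|c_{12}+s_{12}xe^{i\delta}|^2,\qquad t_3=c_{13}^2c_{23}^2.\tag{14}$$

Hence $t_1\in[0.065,0.269]$, $t_2\in[0.230,0.494]$ and $t_3\in[0.400,0.549]$.

The first two rows of $W$ are the $e$ and $\mu$ rows rotated by $\theta_l$, with a free relative phase. Equation (9) then gives

$$p_{13}\le(s_{13}\cos\theta_l+c_{13}s_{23}\sin\theta_l)^2<0.148.\tag{15}$$

Subtracting $m_1^2m_2^2m_3^2$ from Eq. (6), the texture condition is $F_1=F_2=F_3$, where

$$F_k=m_3^2(\Delta m^2_{21})^2p_{k1}p_{k2}+m_2^2(\Delta m^2_{31})^2p_{k1}p_{k3}+m_1^2(\Delta m^2_{32})^2p_{k2}p_{k3}.\tag{16}$$

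*Inverted ordering is excluded.* Divide $F_k$ by its last coefficient. For any $m_3$, the first coefficient becomes at most $\rho^2$ and the second lies in $[(1+\rho)^{-2},1]$. In these units

$$F_3\ge0.937\,t_3(1-t_3)>0.22,\qquad F_1\le p_{13}(1-p_{13})+\rho^2/4<0.13,$$

so $F_1\ne F_3$.

*Normal ordering can be solved exactly.* Define $\lambda=m_1^2/\Delta m^2_{21}$ and $h_k=p_{k3}+\rho\,p_{k2}$. Up to a common factor,

$$F_k=p_{k1}h_k+\lambda V_k,\qquad V_k=h_k(1+\rho-h_k)-\rho(1-p_{k1}).\tag{17}$$

The following combinations depend only on oscillation parameters:

$$h\equiv h_3=t_3+\rho t_2,\qquad S\equiv h_1+h_2=1+\rho-h,\qquad P\equiv p_{11}+p_{21}=1-t_1.$$

In the box, $h\in[0.406,0.562]$ and $S\ge0.466$. The unknowns are $X=p_{11}-p_{21}$ and $Y=h_2-h_1$. Direct expansion gives

$$\begin{aligned}2(F_1-F_2)&=X(S+2\rho\lambda)-Y(P+2h\lambda),\\2(F_1+F_2-2F_3)&=PS-4t_1h-XY-\lambda(K+Y^2),\end{aligned}$$

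where $K=S(2h-S)-2\rho(1-3t_1)>0$. Equation (15) implies $h_1<0.181<S/2$, so $Y>0$. The unique solution is

$$X=RY,\qquad R=\frac{P+2h\lambda}{S+2\rho\lambda},\qquad Y=\sqrt{\frac{PS-4t_1h-K\lambda}{R+\lambda}}.\tag{18}$$

It remains to compute the angle between the first row of $W$ and the electron row. Choose neutrino phases so that $U_{\tau i}=\sqrt{t_i}$. In the manner of Fritzsch and Xing [15], any unit row orthogonal to it is, up to a phase,

$$\frac{\cos\xi\,(\sqrt{t_2},-\sqrt{t_1},0)+e^{i\phi}\sin\xi\,(\sqrt{t_1t_3},\sqrt{t_2t_3},t_3-1)}{\sqrt{1-t_3}}.$$

Represent it by the unit vector $\mathbf n=(\sin2\xi\cos\phi,\ \sin2\xi\sin\phi,\ \cos2\xi)$. Two rows whose overlap has modulus $\cos\theta$ have vectors at an angle $2\theta$. Comparing squared moduli, the first row of $W$ has

$$n_z=\frac{Y-\rho X}{(1-\rho)(1-t_3)},\qquad n_x=\frac{(1-t_3)X-(t_2-t_1t_3)\,n_z}{2\sqrt{t_1t_2t_3}}.\tag{19}$$

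With $y=t_1/(1-t_3)$ and $\sin^2\xi_e=s_{13}^2/(1-t_3)$, the electron row has

$$n^e_z=\cos2\xi_e,\qquad n^e_x=\frac{y-1+c_{12}^2c_{13}^2+[1-(1+t_3)y]\sin^2\xi_e}{\sqrt{y(1-y)\,t_3}}.\tag{20}$$

We obtain the sum rule

$$\boxed{\cos2\theta_l=n_zn_z^e+n_xn_x^e\pm\sqrt{\left(1-n_x^2-n_z^2\right)\left(1-(n^e_x)^2-(n^e_z)^2\right)}}\tag{21}$$

The left side is fixed by Eq. (12). The right side is an explicit function of the oscillation parameters and $m_1$.

The sum rule is also sufficient. If it holds with real square roots, the rows represented by $\pm\mathbf n$ and the $\tau$ row form a unitary $W$ obeying Eq. (6). The construction below Eq. (5) then supplies the couplings.

### D. Bounds on CP violation and the neutrino mass

We now prove that, everywhere in the box (13),

$$m_1<10\ \text{meV},\qquad\theta_l>7^\circ,\qquad|\sin\delta|>1/3.\tag{22}$$

The only quark input is Eq. (9).

*The neutrino mass.* Since $X>0$, we have $p_{11}>P/2>0.365$. Hence

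$$h_1=(1-\rho)p_{13}+\rho(1-p_{11})<0.165.$$

Note that $V_k=h_k(1-h_k)-\rho(1-\rho)p_{k2}$. Both $V_1$ and $p_{11}h_1$ are therefore at most $h_1(1-h_1)<0.138$, while $V_3>0.225$ and $t_1h>0.026$. From $F_1=F_3$,

$$\lambda=\frac{p_{11}h_1-t_1h}{V_3-V_1}<1.29.\tag{23}$$

With $\Delta m^2_{21}<7.67\times10^{-5}\ \text{eV}^2$, this gives $m_1<10$ meV.

*Auxiliary inequalities.* Because $hS>\rho P$ and $K>0$, the ratio $R$ increases with $\lambda$, while $Y$ decreases. Also $\rho R<1$. By Eq. (19),

$$n_z\ \text{decreases and}\ n_x/n_z\ \text{increases with }m_1.\tag{24}$$

Set $\gamma^2=t_1t_3/t_2=t_3y/(1-y)$ and $r=2\rho y/(1-\rho)$. At $m_1=0$,

$$n_z=(1+r)\sqrt{1-\frac{4\gamma^2}{1+\gamma^2}\,\frac{h(1-t_3)}{t_3S}},\qquad\frac{n_x}{n_z}=\gamma\left[1-\frac{\rho P}{(1-\rho)(1+r)t_3}\right].$$

The ratio $h(1-t_3)/(t_3S)$ equals $(1+\rho t_2/t_3)/[1+\rho(1-t_2)/(1-t_3)]$, which exceeds $0.955$. So for every $m_1$,

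$$n_z\le(1+0.069y)\sqrt{1-\frac{3.82\,\gamma^2}{1+\gamma^2}},\qquad n_x\ge0.92\,\gamma\,n_z.\tag{25}$$

Equation (14) gives $\sqrt{t_1/t_2}\ge(\tan\theta_{12}-x)/(1+x\tan\theta_{12})$. Together with the ranges of the $t_i$, this yields $0.145<y<0.54$ and

$$\gamma\ge\frac{0.9878}{1.111}\,c_{23}\,(0.6328-0.1553\cot\theta_{23})>0.286.$$

The middle expression is concave in $c_{23}$, so only the endpoints need checking. Thus $n_x\ge0.263\,n_z$.

For the electron row, Eq. (20) gives

$$0.893\le n_z^e\le0.932,\qquad n_x^e\le\frac{0.9251\,y-0.2465}{\sqrt{y(1-y)\,t_3}}.\tag{26}$$

*The charged lepton rotation.* If $n_x\ge kn_z$, the distance from $\mathbf n^e$ to that half-space gives $\sin2\theta_l\ge(kn_z^e-n_x^e)/\sqrt{1+k^2}$. There are three cases.

- For $y\le0.22$, we have $n_x^e\le-0.14$ and may take $k=0.263$. Then $\sin2\theta_l>0.36$.
- For $0.22<y\le0.266$, we have $n_x^e<0$ and may take $k=0.309$. Then $\sin2\theta_l>0.26$.
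- For $y>0.266$, Eq. (25) gives $n_z<0.746$. Then $2\theta_l\ge\arccos0.746-\arccos0.893>14.9^\circ$.

In each case $\theta_l>7^\circ$, which completes the derivation of Eq. (12).

*The CP phase near $\pi$.* Suppose $|\sin\delta|\le1/3$ and $\cos\delta<0$. Equation (14) gives $t_1/s_{23}^2>0.397$.

On the other hand, $Y$ is at most its value at $\lambda=0$, which means $Ph_1h_2\ge t_1hS$. Therefore

$$\frac1{t_1}\ge1+\frac h{h_1}+\frac h{h_2}\ge1+\frac h{0.165}+\frac h{0.868-h}\ge0.339+9.759\,c_{23}^2.$$

The last step uses the tangent at $h=0.406$ to a convex function, together with $h\ge t_3+0.006$. After multiplication by $s_{23}^2$, the right side is concave in $s_{23}^2$ and exceeds $2.55$ at both endpoints. So $t_1/s_{23}^2<0.393$, a contradiction.

*The CP phase near zero.* Suppose $|\sin\delta|\le1/3$ and $\cos\delta>0$. Now $y\le t_1/s_{23}^2<0.227$, so $n_x^e<0$ and $n_z<0.857$.

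The Jarlskog invariant has modulus $\tfrac12\sqrt{t_1t_2t_3}\,|n_y^e|$. Comparison with its standard form gives

$$|\sin\phi_e|=\frac{s_{12}c_{12}|\sin\delta|}{\sqrt{y(1-y)}}<0.443,\qquad\cos\phi_e<-0.896.$$

Using $n_x\ge0.263\,n_z$ in Eq. (21), we find

$$\cos2\theta_l\le n_z\left(\cos2\xi_e-0.2356\sin2\xi_e\right)+0.443\sin2\xi_e\sqrt{1-1.069\,n_z^2}.$$

The right side increases with $n_z$ up to $0.857$. It is therefore at most $0.857\cos2\xi_e+0.004\sin2\xi_e<0.801$. This contradicts Eq. (9) and proves Eq. (22).

### E. Predictions for best-fit mixing angles

The uniform bounds are conservative. For sharper numbers we evaluate Eq. (21) at $s_{12}^2=0.304$, $s_{13}^2=0.0222$, $\rho=0.0296$ and $\Delta m^2_{21}=7.43\times10^{-5}\ \text{eV}^2$. We use the two current best fits, $s_{23}^2=0.480$ [13] and $0.546$ [14].

For example, $s_{23}^2=0.480$, $\delta=270^\circ$ and $m_1=0$ give $t_i=(0.1540,0.3376,0.5085)$, $X=0.4328$ and $Y=0.2615$. Up to the common sign of the second components,

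$$\mathbf n=(0.2386,\,0.8193,\,0.5214),\qquad\mathbf n^e=(0.0532,\,0.4119,\,0.9097).$$

These neutrino parameters require $\theta_l=17.23^\circ$. This agrees with the value $17.15^\circ\pm0.10^\circ$ obtained from charged fermions alone.

| $s_{23}^2$ | $m_1$ | $\delta=250^\circ$ | $260^\circ$ | $270^\circ$ | $280^\circ$ | $290^\circ$ | $300^\circ$ | $310^\circ$ | $320^\circ$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.480 | 0 | 22.5 | 19.4 | 17.2 | 16.1 | 15.8 | 16.4 | 17.4 | 18.9 |
| 0.480 | 3 meV | 26.9 | 23.2 | 20.9 | 19.8 | 19.7 | 20.3 | 21.6 | 23.2 |
| 0.546 | 0 | 19.1 | 17.1 | 15.7 | 15.1 | 15.2 | 15.9 | 17.1 | 18.5 |
| 0.546 | 3 meV | 22.0 | 20.1 | 18.9 | 18.4 | 18.7 | 19.6 | 21.0 | 22.5 |

*Table III. The angle $\theta_l$, in degrees, required by Eq. (21) with the upper sign.*

Larger masses do not open further solutions. For a table entry with vector $\mathbf n^0$, decompose

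$$\mathbf n^e=\kappa_1\mathbf n^0+\kappa_2(0,0,1)-\kappa_3\,(1,0,-n^0_x/n^0_z).$$

If all $\kappa_i\ge0$, Eq. (24) gives $\mathbf n\cdot\mathbf n^e\le\mathbf n^0\cdot\mathbf n^e$ for every larger $m_1$. This covers all entries except some with $\delta\le260^\circ$. For those, the polar angles alone give $\theta_l\ge\xi^0-\xi_e>18.8^\circ$.

Conversely, as $m_1$ grows, $\mathbf n$ moves continuously until $n_y$ or $n_z$ vanishes. At that point $\cos2\theta_l<0.71$ for all the tabulated cases. A solution therefore exists whenever the massless entry lies below the value in Eq. (12).

Interpolating at $\theta_l=17.72^\circ$ gives, up to $\delta\to-\delta$,

$$267^\circ\lesssim\delta\lesssim312^\circ\quad(s_{23}^2=0.480),\qquad256^\circ\lesssim\delta\lesssim315^\circ\quad(s_{23}^2=0.546).\tag{27}$$

For $\theta_l=17.15^\circ$, each endpoint moves inward by $3^\circ$ to $5^\circ$. In all these cases $m_1\lesssim3$ meV, so $\sum m_\nu\simeq59$–$62$ meV.

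Finally, take $y_k\langle\Phi^u_k\rangle$ real, as in Ref. [3]. Then $|a_2^\nu|=|a_3^\nu|$, so $h_2=h$, and $F_2=F_3$ gives $p_{21}=t_1$. Equation (23) becomes an explicit mass formula,

$$m_1^2=\Delta m^2_{21}\,\frac{(1-2t_1)h_1-t_1h}{h(h-h_1)-\rho(1-3t_1)},\qquad h_1=1+\rho-2h.\tag{28}$$

This also proves the octant found numerically in Ref. [3]. If $\theta_{23}\le45^\circ$, then $h>0.487$ and

$$h_1=(1-\rho)(1-2t_3)+2\rho t_1\le0.0241+0.066\,t_1.$$

A nonnegative $m_1^2$ requires $h_1\ge t_1h$, hence $t_1<0.058$, which is outside the allowed range.

With this restriction, Eqs. (12), (21) and (28) determine both $\delta$ and $m_1$ from the mixing angles. At $s_{23}^2=0.546$, the two values of $\theta_l$ give $(\delta,m_1)\simeq(284^\circ,\ 2.3\text{ meV})$ and $(287^\circ,\ 2.5\text{ meV})$.

## IV. Discussion and summary

Two vector-like quarks give the lepton quarticity model a realistic CKM matrix while making it more predictive. The quark sector fixes the charged lepton rotation, Eq. (12), and Eq. (21) is then the complete condition on neutrino masses and mixing. Normal ordering, CP violation and a small $m_1$ follow for arbitrary complex couplings. The second octant, by contrast, is a consequence of the reality assumption of Ref. [3]; without it both octants are allowed.

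These predictions can be tested. The global fit of Ref. [14] prefers $\delta=194^\circ$, with upper limits of $278^\circ$ at $2\sigma$ and $352^\circ$ at $3\sigma$. The windows (27) overlap its $2\sigma$ range and lie inside its $3\sigma$ range, while their mirror images lie outside it. If DUNE or Hyper-Kamiokande establishes $\delta$ near $180^\circ$, the model is excluded. The predicted mass sum is within about 4 meV of the minimum allowed by oscillations, the region favored by cosmology [16].

Two limitations remain. First, as in Ref. [3], the vevs are inputs and the mass hierarchies are fitted. We have not analyzed the scalar potential or scalar-mediated flavor violation.

Second, we inherit a tension common to all models obeying Eq. (1). With the 2024 inputs of Ref. [12], its two sides at $M_Z$ are $237.4\pm2.5$ (errors added in quadrature) and $246.5$. The tree-level $m_b$ is thus about 4% too large. Running could supply such a shift if Eq. (1) holds at a high scale with two doublets light below it. The one-loop type-II equations [17] raise the quark side by about $0.7\%\times y_t^2$ per decade of scale. This is only an estimate, and we have not performed the matching. Equations (12) and (21) do not involve $m_b$.
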